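\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\hr}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exact asymptotics for the entropy numbers\\ of embeddings of Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $0<p,q\le\infty$ we determine the $n$-th entropy number of the identity between the Schatten classes $\Sc_p^N$ and $\Sc_q^N$ up to a factor $1+o(1)$, whenever $N\to\infty$ and $n/N^2$ tends to $0$ or to $\infty$. Previously, Hinrichs, Prochno and Vyb\'iral had found these numbers up to constants depending on $p$ and $q$. In the main range $p<q$, $N\ll n\ll N^2$, we obtain the sharp constant from a problem about $2\times2$ matrices. We also describe the transition at $n\asymp N$. For the operator norm, the entropy numbers are asymptotic to $\max_{k\in\N}k^{-1/p}2^{-n/(2Nk)}$ for all $n\ll N^2$.
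\end{abstract}

\section{Introduction and Main Results}

The Schatten classes arise by measuring the singular values of an operator in $\ell_p$. Their finite-dimensional unit balls are basic examples in the local theory of Banach spaces, and for small $p$ they are the usual model for matrices of approximately low rank. We write $\Sc_p^N$, $0<p\le\infty$, for the real $N\times N$ matrices with the (quasi-)norm $\|X\|_p=\|(\sigma_j(X))_j\|_{\ell_p}$, where $\sigma_1(X)\ge\sigma_2(X)\ge\dots$ are the singular values, and $B_p^N$ for the unit ball.

The accuracy with which the elements of such a ball can be stored in a given number of bits is expressed by entropy numbers. The number $e_n(\Sc_p^N\hr\Sc_q^N)$ is the infimum of all $\eps>0$ for which $2^{n-1}$ translates of $\eps B_q^N$ cover $B_p^N$. For the spaces $\ell_p^N$, the order of the analogous quantities was found by Sch\"utt \cite{S}, with extensions to quasi-norms in \cite{ET,GL,K} and to Lorentz spaces in \cite{PSV}. For Schatten classes, Hinrichs, Prochno and Vyb\'iral \cite[Theorem 1.1]{HPV} proved that
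\begin{equation}\label{eq:HPV}
e_n\big(\Sc_p^N\hr\Sc_q^N\big)\asymp_{p,q}
\begin{cases}
\min\{1,N/n\}^{1/p-1/q}, & p\le q\text{ and } n\le N^2;\\
2^{-n/N^2}N^{1/q-1/p}, & \text{otherwise.}
\end{cases}
\end{equation}
Later work on these embeddings has dealt with Gelfand, Kolmogorov and approximation numbers, again up to constants \cite{HPV2,PS,P}. Exact constants are known for the volume of $B_p^N$ \cite{SR,KPT}, for the quantization of Grassmannians of fixed rank \cite{DLR}, and for the metric entropy of certain ellipsoids \cite{AB}. Rate-distortion lower bounds for low-rank matrices appear in \cite{LWB}. To our knowledge, however, \eqref{eq:HPV} has remained the best general estimate for the entropy numbers.

In this paper we replace the equivalence in \eqref{eq:HPV} by an asymptotic equality. For finite-dimensional subspaces $E,F$ of $\ell_2$ with orthogonal projections $P_E,P_F$, and for finite-rank operators $X,Y$ on $\ell_2$, put
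\begin{gather*}
\kappa(E,F)=-\tfrac12\log\det(I-P_EP_FP_E)\in[0,\infty],\\
\rho(X,Y)=\kappa(\ran X,\ran Y)+\kappa(\ran X^T,\ran Y^T).
\end{gather*}
Thus $e^{-\kappa}$ is the product of the sines of the principal angles. For $t\ge0$ and $p<q$ let
\[
\Delta_q(X,t)=\inf_{\rho(X,Y)\le t}\|X-Y\|_q,\qquad
\Phi_{p,q}(t)=\sup_{\|X\|_p\le1}\Delta_q(X,t),
\]
where $X$ and $Y$ have finite rank. Finally, let
\[
v_p=\bigg(\frac{2\sqrt\pi\,\Gamma(\frac p2+1)}{\sqrt e\,\Gamma(\frac{p+1}2)}\bigg)^{1/p},\qquad v_\infty=1.
\]
We write $a\sim b$ if $a/b\to1$ and $a\ll b$ if $a/b\to0$. Our main result reads as follows.

\begin{theo}\label{thm:main}
Let $0<p,q\le\infty$, $N\to\infty$ and $n=n(N)\in\N$. Then
\[
e_n\big(\Sc_p^N\hr\Sc_q^N\big)\sim
\begin{cases}
\Phi_{p,q}\big(\frac{n\log2}{N}\big), & p<q,\ n\ll N^2;\\[1mm]
N^{1/q-1/p}, & q\le p,\ n\ll N^2;\\[1mm]
\frac{v_p}{v_q}\,2^{-n/N^2}N^{1/q-1/p}, & N^2\ll n.
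\end{cases}
\]
\end{theo}

To make the first case explicit, define for $R\ge0$, $0\le y\le 1$ and $q<\infty$
\[
\lambda_\pm(R,y)=\frac{\sqrt{(1-y)^2+4ye^{-R}}\pm(1-y)}2,\qquad
d_q(R)=\min_{0\le y\le1}\big(\lambda_+^q+\lambda_-^q\big).
\]
Let $\hat d_q$ be the largest convex function below $d_q$ on $[0,\infty)$, and put
\[
C_{p,q}=\sup_{R>0}R^{1/p-1/q}\,\hat d_q(R)^{1/q}\quad(q<\infty),\qquad C_{p,\infty}=\Big(\frac2{ep}\Big)^{1/p}.
\]

\begin{theo}\label{thm:profile}
Let $0<p<q\le\infty$. The function $\Phi_{p,q}$ is positive, non-increasing and continuous, $\Phi_{p,q}(0)=1$, and $\Phi_{p,q}(t)\sim C_{p,q}\,t^{1/q-1/p}$ as $t\to\infty$. Moreover,
\begin{equation}\label{eq:Phiinf}
\Phi_{p,\infty}(t)=\max_{k\in\N}k^{-1/p}e^{-t/(2k)}.
\end{equation}
\end{theo}

Together the two theorems show that, for $p<q$, the entropy numbers tend to $1$ if $n\ll N$, and that
\[
e_n\big(\Sc_p^N\hr\Sc_q^N\big)\sim C_{p,q}\Big(\frac N{n\log2}\Big)^{1/p-1/q}\qquad\text{if }N\ll n\ll N^2.
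\]

\begin{remark}
For $q=2$ we have $d_2(R)=1-(1-e^{-R})^2$. The tangent to this function through $(0,1)$ gives $C_{1,2}=\frac12\min_{R>0}\sqrt R/(1-e^{-R})\approx0.783$. Hence, for $N\ll n\ll N^2$, the best description of the nuclear norm ball by $n$ bits has Hilbert--Schmidt error about $0.941\sqrt{N/n}$. In the operator norm the error is asymptotic to $2N/(e\,n\log2)$.
\end{remark}

\begin{remark}
One window is not covered. If $n/N^2\to s\in(0,\infty)$, we do not improve on \eqref{eq:HPV}, and we do not know in general whether $N^{1/p-1/q}e_n$ converges. The main contribution is the first case of Theorem \ref{thm:main}, with Theorem \ref{thm:profile}. The third case combines \eqref{eq:HPV} and \cite{KPT} with a standard covering argument in the spirit of Rogers \cite{R} (cf.\ \cite{Na}).
\end{remark}

The proofs rest on
\begin{itemize}
\item random coverings of Stiefel manifolds, an idea from source coding (cf.\ \cite{DLR}),
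\item the periodic Schur decomposition \cite{BGV}, which we use to split the approximation of a partial isometry into $2\times2$ problems, and
\item a small ball estimate showing that, in the operator norm, centers of high rank are asymptotically no better than centers of low rank.
\end{itemize}

Section \ref{s:2} collects notation and auxiliary results. Theorem \ref{thm:main} is proved case by case in Section \ref{s:3}. Section \ref{s:4} contains the proof of Theorem \ref{thm:profile} and does not depend on Section \ref{s:3}.

\section{Notation and Preliminaries}\label{s:2}

\subsection{General notation}

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and we regard $\R^N$ as a subspace of $\ell_2$. We put $\bar q=\min\{1,q\}$ and $\alpha=1/p-1/q$. Constants may depend on $p$ and $q$, and $o(\cdot)$ refers to $N\to\infty$. Unless stated otherwise, balls and nets are taken with respect to $\|\cdot\|_q$.

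\subsection{Singular values and Schatten classes}

We use the inequalities $\|X+Y\|_q^{\bar q}\le\|X\|_q^{\bar q}+\|Y\|_q^{\bar q}$ and $\|AXB\|_q\le\|A\|_\infty\|X\|_q\|B\|_\infty$. By the first, adding a matrix of quasi-norm at most $\delta M$, $\delta\le1$, to one of quasi-norm $O(M)$ changes the latter quasi-norm by $O(\delta^{\bar q}M)$. Also, the centers of a covering can be moved into the covered set at the cost of a factor $2^{1/\bar q}$ in the radius.

Weyl's inequality \cite[Chapter II]{B} states that the eigenvalues $z_j$ of a complex matrix $X$ satisfy $\sum_j f(|z_j|)\le\sum_j f(\sigma_j(X))$ whenever $f(e^x)$ is convex and increasing. We apply it to $f(s)=s^q$ and $f(s)=\log(1+s^2)$.

\begin{lemma}[\cite{HPV}, Lemma 4.2]\label{lem:net}
For $0<\delta\le1$ and $k\le N$, the matrices of rank at most $k$ in $B_q^N$ can be covered by $(c_q/\delta)^{2Nk}$ balls of radius $\delta$.
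\end{lemma}

The volume estimates of Saint Raymond \cite{SR} and of Kabluchko, Prochno and Th\"ale \cite[Theorem 1]{KPT} give, for $0<p,q\le\infty$,
\begin{equation}\label{eq:vol}
\big(\vol B_p^N/\vol B_q^N\big)^{1/N^2}\sim \frac{v_p}{v_q}\,N^{1/q-1/p}.
\end{equation}

\subsection{Angles and Gram matrices}

The function $\kappa$ is symmetric and increasing in each subspace. The quantity $\Delta_q(X,t)$ depends only on the singular values of $X$, is homogeneous in $X$, and is at most $\|X\|_q$.

\begin{lemma}\label{lem:compress}
Let $\rank X\le k$ and let $Y$ have finite rank. There are orthogonal projections $P,Q$ of rank at most $2k$ with $PXQ=X$, $\rank (PYQ)\le k$ and $\rho(X,PYQ)\le\rho(X,Y)$.
\end{lemma}
\begin{proof}
Let $E=\ran X$ and $F=\ran Y$, and let $P$ project onto $P_FE\oplus(I-P_F)E$. This space contains $E$, and $PF=P_FE\subseteq F$. Define $Q$ in the same way from $X^T$ and $Y^T$.
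\end{proof}

A $k$-frame is a matrix with $k$ orthonormal columns. For $k\times k$ matrices $\Sigma,Z$ and contractions $A,B$, put
\[
\Omega_A=\begin{pmatrix}I&A\\A^T&I\end{pmatrix},\qquad
D(\Sigma,Z,A,B)=\Omega_A^{1/2}\begin{pmatrix}\Sigma&0\\0&-Z\end{pmatrix}\Omega_B^{1/2}.
\]
The function $A\mapsto\log\det\Omega_A=\log\det(I-A^TA)$ is concave. Let $U,\hat U,V,\hat V$ be $k$-frames, $A=U^T\hat U$ and $B=V^T\hat V$. Then $\det\Omega_A=e^{-2\kappa(\ran U,\ran\hat U)}$. By polar decomposition of $(U\ \hat U)$ and $(V\ \hat V)$,
\begin{equation}\label{eq:gram}
\|U\Sigma V^T-\hat UZ\hat V^T\|_q=\|D(\Sigma,Z,A,B)\|_q.
\end{equation}

\begin{lemma}\label{lem:gram}
Let $\rank X\le k$ and $\Sigma=\diag(\sigma_1(X),\dots,\sigma_k(X))$. Then
\[
\Delta_q(X,t)=\inf\big\{\|D(\Sigma,Z,A,B)\|_q:\ \det\Omega_A\det\Omega_B\ge e^{-2t}\big\},
\]
and the infimum can be restricted to $\|Z\|_q\le2^{1/\bar q}\|X\|_q$. If $\|X\|_q\le M$, $\|Z\|_q\le2^{1/\bar q}M$, $\delta\le1$, and each of $\|A-A'\|_\infty$, $\|B-B'\|_\infty$, $\|Z-Z'\|_q/M$ is at most $\delta$, then
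\begin{equation}\label{eq:perturb}
\|D(\Sigma,Z,A,B)-D(\Sigma,Z',A',B')\|_q\le C\sqrt\delta\,M.
\end{equation}
\end{lemma}
\begin{proof}
Any contractions $A,B$ are realized by frames in $\ell_2$, so \eqref{eq:gram} and the monotonicity of $\kappa$ give ``$\le$''. Conversely, by Lemma \ref{lem:compress} it suffices to consider $\rank Y\le k$. Complete orthonormal bases of the ranges of $X,Y,X^T,Y^T$ to $k$-frames, using vectors orthogonal to all the others. Then $e^{-2\rho(X,Y)}=\det\Omega_A\det\Omega_B$, which gives ``$\ge$''. We may assume $\|X-Y\|_q\le\|X\|_q$, and this bounds $\|Z\|_q=\|Y\|_q$. Finally, \eqref{eq:perturb} follows from $\|\Omega_A\|_\infty\le2$ and $\|\Omega_A^{1/2}-\Omega_{A'}^{1/2}\|_\infty\le\|A-A'\|_\infty^{1/2}$, see \cite[Theorem X.1.1]{B}.
\end{proof}

\subsection{Measures on Stiefel manifolds}

Let $V_k^N$ be the set of $k$-frames in $\R^N$. If $G$ is an $N\times k$ matrix with independent, identically distributed centered Gaussian entries, then $G=U(G^TG)^{1/2}$, where $U$ is uniform on $V_k^N$ and independent of $G^TG$.

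\begin{lemma}\label{lem:stiefel}
Let $U,V$ be independent and uniform on $V_k^N$, where $N>2k$, and let $0<\delta<1$.
\begin{itemize}
\item[(a)] If $r\ge2$ is even, $r+k<N$ and $F\subseteq\R^N$ has dimension at most $r$, then
$\E\, e^{(N-r-k)\kappa(\ran U,F)}\le(2eN/r)^{rk/2}$. This is $e^{o(Nk)}$ if $r=o(N)$.
\item[(b)] If $U_0\in V_k^N$ and $\|A\|_\infty<1$, then
\[
\Pro\big(\|U_0^TU-A\|_\infty\le2\delta\big)\ge(\delta/2)^{k^2}e^{-\delta Nk}(\det\Omega_A)^{N/2}.
\]
\item[(c)] Let $\mathcal A\subseteq (V_k^N)^2$ be closed, and let $\mathcal A_\delta\subseteq(\R^{N\times k})^2$ be its closed $\delta$-neighborhood in the operator norm of each component. If $k=o(N)$ and $N$ is large, then
\[
\Pro\big((U,V)\in\mathcal A\big)\le2e^{2\delta Nk}\Big(\frac N{2\pi e}\Big)^{Nk}\vol(\mathcal A_\delta).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $\dim F=r$. We have $\det(G^TP_{F^\perp}G)=e^{-2\kappa}\det(G^TG)$, with independent factors on the right. For standard Gaussian entries, the two determinants are products of independent $\chi^2$ variables with $N-r-j$ and $N-j$ degrees of freedom respectively, $0\le j<k$. Taking moments of order $-(N-r-k)/2$, we find that the expectation equals
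\[
\prod_{j=0}^{k-1}\frac{\Gamma(\frac{k-j}2)\Gamma(\frac{N-j}2)}{\Gamma(\frac{k-j+r}2)\Gamma(\frac{N-r-j}2)}
=\prod_{j=0}^{k-1}\prod_{i=0}^{r/2-1}\frac{N-r-j+2i}{k-j+2i}\le\Big(\frac{N^{r/2}}{(r/2)!}\Big)^k\le\Big(\frac{2eN}r\Big)^{rk/2}.
\]

(b) The matrix $U_0^TU$ has density $c\,(\det\Omega_{A'})^{(N-2k-1)/2}$ at $A'\in B_\infty^k$, see \cite[Chapter 7]{E}. Since $\det\Omega_{A'}\le1$, we have $c\ge1/\vol B_\infty^k$. By concavity, $\det\Omega_{A'}\ge(3/4)^{\delta k}\det\Omega_A$ on the set $(1-\delta)A+\frac\delta2B_\infty^k$. Integrate over this set.

(c) Realize $U$ and $V$ by independent Gaussian matrices with entries of variance $1/N$. With probability at least $1/2$, all singular values of both lie in $[1-\delta,1+\delta]$, see \cite[Theorem II.13]{DS}. This event is independent of $(U,V)$. On it, $(U,V)\in\mathcal A$ forces the Gaussian pair into $\mathcal A_\delta$, and the Gaussian density is at most $(N/2\pi)^{Nk}e^{-Nk(1-\delta)^2}$.
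\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:3}

We abbreviate $e_n=e_n(\Sc_p^N\hr\Sc_q^N)$ and $\Phi=\Phi_{p,q}$. In the first three subsections we put $t=n\log2/N$, so that $2^n=e^{Nt}$ and $t=o(N)$. Passing to subsequences, we assume there that $t\to t_0\in[0,\infty]$.

\subsection{Upper bound in the case $p<q$, $n\ll N^2$}

\begin{lemma}\label{lem:upper}
Let $k=o(N)$ and $\delta>0$. For large $N$ and all $\tau\ge0$, $\eps>0$, the set
\[
\mathcal M=\big\{X\in B_\infty^N:\ \rank X\le k,\ \Delta_q(X,\tau)\le\eps\big\}
\]
can be covered by $e^{N(\tau+\delta k)}$ balls of radius $\eps+\delta k^{1/q}$.
\end{lemma}
\begin{proof}
Put $M=k^{1/q}$. We may assume $\eps\le M$, since otherwise one ball suffices. Let $\eta>0$ be small. Lemma \ref{lem:net} provides an $\eta M$-net $\mathcal M_0\subseteq\mathcal M$ with $\log|\mathcal M_0|\le C_\eta Nk$, and an $\eta M$-net $\mathcal Z$ of $2^{1/\bar q}MB_q^k$ with $\log|\mathcal Z|\le C_\eta k^2$.

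For $X=U\Sigma V^T\in\mathcal M_0$, with $U,V\in V_k^N$, choose $Z,A,B$ as in Lemma \ref{lem:gram} such that $\|D(\Sigma,Z,A,B)\|_q\le\eps+\eta M$. Call a pair $(\hat U,\hat V)$ of $k$-frames good for $X$ if $\|U^T\hat U-A\|_\infty\le2\eta$ and $\|V^T\hat V-B\|_\infty\le2\eta$. By Lemma \ref{lem:stiefel}(b), a uniform random pair is good with probability at least
\[
\omega=(\eta/2)^{2k^2}e^{-2\eta Nk}e^{-N\tau}.
\]
Take $J=\lceil(1+\log|\mathcal M_0|)/\omega\rceil$ independent pairs. As $|\mathcal M_0|e^{-\omega J}<1$, some outcome contains a good pair for every $X\in\mathcal M_0$. We use as centers all matrices $\hat UZ'\hat V^T$, where $(\hat U,\hat V)$ is one of these pairs and $Z'\in\mathcal Z$. There are at most $\exp(N\tau+2\eta Nk+o(Nk))$ of them. By \eqref{eq:gram} and \eqref{eq:perturb}, every element of $\mathcal M$ is within $\eps+C\eta^{\bar q/2}M$ of a center.
\end{proof}

If $t_0=0$, the bound $e_n\le1=\Phi(0)$ suffices. Let $t_0>0$ and fix a small $\eta>0$. For a large constant $L$, split the singular value decomposition of $X\in B_p^N$ as $X=X_1+X_2+X_3$. Here $X_1$ carries the singular values above $Lt^{-1/p}$, $X_3$ those below $L^{-1}t^{-1/p}$, and $X_2$ the rest. Then
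\[
\rank X_1\le L^{-p}t,\qquad\rank X_2\le k:=\lceil L^pt\rceil,\qquad\|X_3\|_q\le L^{-p\alpha}t^{-\alpha}.
\]
We take $L$ so large that $\|X_3\|_q\le\eta t^{-\alpha}$.

For large $L$, the set of all $X_1$ can be covered by $e^{\eta Nt}$ balls of radius $\eta t^{-\alpha}$. Indeed, if $t_0<\infty$, then $X_1=0$ for large $L$. If $t_0=\infty$, then by \eqref{eq:HPV} this set is covered by $e^{\eta Nt/2}$ balls of radius $C_\eta t^{-\alpha}$ with centers in the set, where $C_\eta$ does not depend on $L$. The difference between $X_1$ and its center has rank at most $2L^{-p}t$. By Lemma \ref{lem:net}, these differences are covered by $\exp(C'_\eta L^{-p}Nt)$ balls of radius $\eta t^{-\alpha}$, which proves the claim.

Now fix $L$. We have $\Delta_q(X_2,(1-3\eta)t)\le\Phi((1-3\eta)t)$ and $k=O(t)$. Apply Lemma \ref{lem:upper} to the matrices $L^{-1}t^{1/p}X_2$, with $\delta$ small. It covers the set of all $X_2$ by $e^{(1-2\eta)Nt}$ balls of radius $\Phi((1-3\eta)t)+\eta t^{-\alpha}$. Adding centers, we obtain at most $2^{(1-\eta)n}\le2^{n-1}$ balls, and
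\[
e_n^{\bar q}\le\big(\Phi((1-3\eta)t)+\eta t^{-\alpha}\big)^{\bar q}+2(\eta t^{-\alpha})^{\bar q}.
\]
Letting $N\to\infty$ and then $\eta\to0$, we conclude from Theorem \ref{thm:profile} that $\limsup e_n/\Phi(t)\le1$.

\subsection{Lower bound in the case $p<q<\infty$, $n\ll N^2$}

\begin{lemma}\label{lem:lower}
Let $q<\infty$, $\delta>0$, $k=o(N)$ and $\tau=O(k)$. Let $X_0\in B_\infty^N$ have rank $k$. Then at least $e^{N\tau-o(Nk)}$ balls of radius $\Delta_q(X_0,\tau)-\delta k^{1/q}$ are needed to cover the matrices with the same singular values as $X_0$.
\end{lemma}
\begin{proof}
Suppose that such a matrix $X$ lies in the ball with center $Y$. Then $\|Y\|_q\le2^{1/\bar q}k^{1/q}$. Let $r=2Lk$, where $L\in\N$ is a large constant, and let $Y_0$ be a best approximation of $Y$ of rank at most $r$, chosen independently of $X$. Then $\|Y-Y_0\|_\infty\le2^{1/\bar q}(2L)^{-1/q}$. With $P,Q$ from Lemma \ref{lem:compress} for $X$ and $Y_0$,
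\[
X-PY_0Q=P(X-Y)Q+P(Y-Y_0)Q.
\]
The last term has quasi-norm at most $2^{1/\bar q}L^{-1/q}k^{1/q}$. For large $L=L(\delta,q)$ we get $\|X-PY_0Q\|_q<\Delta_q(X,\tau)$, and therefore $\rho(X,Y_0)>\tau$.

Now let $X=O_1X_0O_2$ with independent Haar orthogonal matrices $O_1,O_2$. The ranges of $X$ and $X^T$ are independent and uniform. By Lemma \ref{lem:stiefel}(a) and Markov's inequality, each ball has probability at most
\[
\Pro\big(\rho(X,Y_0)>\tau\big)\le e^{-(N-r-k)\tau+o(Nk)}=e^{-N\tau+o(Nk)}.\qedhere
\]
\end{proof}

If $t_0<\infty$, fix $\tau>t_0$ and a nonzero finite-rank $X_0$ with $\|X_0\|_p\le1$. Since $e^{N\tau-o(N)}>2^n$, the lemma gives $\liminf e_n\ge\Delta_q(X_0,\tau)$. Hence $\liminf e_n\ge\Phi(\tau)$, and we let $\tau\downarrow t_0$.

If $t_0=\infty$, fix $0<R<R'$ and let $k=\lceil t/R\rceil$ and $\tau=kR'$. Let $X_0$ be an orthogonal projection of rank $k$, so that $k^{-1/p}X_0\in B_p^N$. Lemma \ref{lem:decouple} below gives $\Delta_q(X_0,\tau)^q\ge k\hat d_q(R')$. Again $e^{N\tau-o(Nk)}>2^n$, so that
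\[
\liminf t^\alpha e_n\ge R^\alpha\hat d_q(R')^{1/q}.
\]
The supremum over $R<R'$ is $C_{p,q}$, and Theorem \ref{thm:profile} completes this case.

\subsection{Lower bound in the case $p<q=\infty$, $n\ll N^2$}

In the operator norm a center may have many singular values comparable to the radius, and these cannot be discarded as above. The next lemma takes care of them.

\begin{lemma}\label{lem:op}
Let $0<\eps<1$ and $k=o(N)$, and let $U,V$ be independent and uniform on $V_k^N$. Then
\[
\sup_{Y\in\R^{N\times N}}\Pro\big(\|UV^T-Y\|_\infty\le\eps\big)\le\eps^{2Nk}e^{o(Nk)}.
\]
\end{lemma}
\begin{proof}
Fix $1<\beta<1/\eps$ and put $\gamma=\beta\eps<1$. It suffices to show, uniformly in $Y$, that $\mathcal E=\{\|\beta UV^T-Y\|_\infty\le\gamma\}$ has probability at most $\beta^{-2Nk}e^{o(Nk)}$. Constants in this proof depend on $\beta$ and $\gamma$.

\smallskip\noindent\textbf{Step 1:} We may assume that $\mathcal E\neq\emptyset$, so that $\sigma_{k+1}(Y)\le\gamma$, and that $Y=\diag(\sigma_j(Y))$. Let $m=N-2k$ and let $W$ be the lower right $m\times m$ block of $Y$. Then $0\le W\le\gamma I$. Write the last $m$ rows of $U$ and $V$ in polar form as $U'S$ and $V'T$. The matrices $U',V',S,T$ are independent, $U'$ and $V'$ are uniform on $V_k^m$, and $S,T$ are almost surely positive definite contractions. We shall prove that, uniformly in $S$ and $T$,
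\begin{equation}\label{eq:claim}
\Pro(\mathcal E\mid S,T)\le e^{o(Nk)}\det(\beta S)^{-2m}.
\end{equation}
By transposition the same holds with $T$ in place of $S$. Taking the geometric mean, we obtain with $\nu=N-3k\le m$
\[
\Pro(\mathcal E\mid S,T)\le e^{o(Nk)}\min\{1,\det(\beta^2ST)^{-m}\}\le e^{o(Nk)}\det(\beta^2ST)^{-\nu}.
\]
Since $\det S=e^{-\kappa(\ran U,\R^{2k})}$, Lemma \ref{lem:stiefel}(a) gives $\E(\det S)^{-\nu}\le e^{o(Nk)}$, and likewise for $T$. So the lemma follows from \eqref{eq:claim}.

\smallskip\noindent\textbf{Step 2:} Fix $S,T$ and put $a=\beta U'S$ and $b=WV'T$. The last $m$ rows of $\beta UV^T-Y$ form the matrix $M=aV^T-(0\ \ W)$, and
\[
MM^T=(a-b)(a-b)^T+W^2-bb^T,\qquad W^2-bb^T\ge0.
\]
On $\mathcal E$ we therefore have $(a-b)(a-b)^T\le\gamma^2(I-W^2+bb^T)$. By Douglas' factorization lemma \cite{D}, there are matrices $c\in\R^{m\times k}$ and $K\in\R^{k\times k}$ with
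\[
a-b=(I-W^2)^{1/2}c+bK,\qquad c^Tc+K^TK\le\gamma^2I.
\]
Replace $K$ by the nearest point of a sufficiently fine operator norm net of $\gamma B_\infty^k$, and adjust $c$ so as to keep the identity. As $\|(I-W^2)^{-1/2}b\|_\infty\le(1-\gamma^2)^{-1/2}$, a net with $e^{O(k^2)}$ points ensures that $c^Tc+K^TK\le I$. By a union bound we may thus regard $K$ as fixed, with $\|K\|_\infty\le\gamma$.

Put $A=(I+K)^{-1}$ and $H=(A+A^T)/2$. Then $A^T(I-K^TK)A=2H-I$, so $H\ge I/2$, and the condition $c^Tc\le I-K^TK$ becomes
\begin{equation}\label{eq:event}
(aA-b)^T(I-W^2)^{-1}(aA-b)\le2H-I.
\end{equation}
Note that $\det H\le\det A$, because $H^{-1/2}AH^{-1/2}-I$ is skew-symmetric. It remains to bound the probability of \eqref{eq:event} by the right-hand side of \eqref{eq:claim}.

\smallskip\noindent\textbf{Step 3:} Choose an invertible $\Lambda$ with columns of length one such that
\[
\Lambda^TH\Lambda=\diag(h_j),\qquad\Lambda^TT^2\Lambda=\diag(s_j^2).
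\]
Then $h_j\ge1/2$, $0<s_j\le1$, and $T\Lambda=O\diag(s_j)$ with $O$ orthogonal. Let $L=\beta SA\Lambda$, and let $x_j$ and $w_j$ be the columns of $U'L$ and $V'O$. Then $|w_j|=1$, and $\ell_j=|x_j|$ is the length of the $j$-th column of $L$. In particular, $\ell_j$ does not depend on $U'$, and $0<\ell_j\le\beta/(1-\gamma)$. Testing \eqref{eq:event} on the $j$-th column of $\Lambda$ gives
\[
|(I-W^2)^{-1/2}(x_j-s_jWw_j)|^2\le2h_j-1.
\]
Consider on $\R^m\times\R^m$ the quadratic form
\[
Q_j(x,w)=2\,|(I-s_j^2W^2)^{-1/2}(x-s_jWw)|^2-|x|^2+|w|^2.
\]
It is a direct sum of binary forms with matrices $\frac1{1-y^2}\big(\begin{smallmatrix}1+y^2&-2y\\-2y&1+y^2\end{smallmatrix}\big)$, $0\le y\le\gamma$. Hence it is positive definite, has bounded norm, and has determinant one. Since $s_j\le1$, \eqref{eq:event} implies
\begin{equation}\label{eq:ellipsoid}
Q_j(x_j,w_j)\le4h_j-1-\ell_j^2\le4h_j-2\ell_j\le2h_j^2/\ell_j,\qquad j=1,\dots,k.
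\end{equation}
The right-hand side is bounded below by a positive constant. If $U'$ and $V'$ are perturbed by $\delta$ in the operator norm, then $x_j$ and $w_j$ move by $O(\delta)$, and so $Q_j(x_j,w_j)\le(1+C\delta)\,2h_j^2/\ell_j$ still holds.

The ellipsoid $\{Q_j\le\theta\}$ has volume $(\pi\theta)^m/m!\le(\pi e\theta/m)^m$, and the map $(U',V')\mapsto(U'L,V'O)$ has Jacobian $|\det L|^m$. By Lemma \ref{lem:stiefel}(c), the probability of \eqref{eq:ellipsoid} is at most
\[
2e^{C\delta mk}\bigg(\frac1{|\det L|}\prod_{j=1}^k\frac{h_j^2}{\ell_j}\bigg)^m.
\]
Hadamard's inequality gives $\prod_j\ell_j\ge|\det L|$ and $|\det\Lambda|\le1$. The latter yields
\[
\prod_jh_j=(\det\Lambda)^2\det H\le|\det\Lambda|\det A=\frac{|\det L|}{\det(\beta S)}.
\]
So the bracket is at most $\det(\beta S)^{-2}$. Since $\delta>0$ was arbitrary, \eqref{eq:claim} follows.
\end{proof}

Now let $k=k(N)$ attain the maximum in \eqref{eq:Phiinf}. Then $|k-pt/2|\le1$, so $k=o(N)$, and we may assume that $t/k\to R\in[0,\infty)$. The matrices $k^{-1/p}UV^T$ lie in $B_p^N$. If $0<\eps<e^{-R/2}$, then by Lemma \ref{lem:op} at least $\eps^{-2Nk}e^{-o(Nk)}>2^n$ balls of radius $\eps k^{-1/p}$ are needed to cover them. Hence $\liminf e_n/\Phi(t)\ge1$.

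\subsection{The case $q\le p$, $n\ll N^2$}

The upper bound is the norm of the embedding. For the lower bound, let $O$ be Haar orthogonal and note that $N^{-1/p}O\in B_p^N$. It suffices to show that $N^{-1/q}\|O-Y\|_q$ is below a fixed number smaller than $1$ with probability at most $2e^{-cN^2}$, uniformly in $Y$. This quantity increases with $q$, so we may assume $q\le1$. We may also assume that $Y$ is diagonal and $\|Y\|_q^q\le2N$.

Let $\eta>0$, and let $\Pi$ project onto the coordinates with $|Y_{ii}|^q\le2/\eta$. Then $\rank\Pi\ge(1-\eta)N$. With $f(s)=\max\{s^q-\eta,0\}$, put
\[
\varphi(O)=\frac1N\sum_jf\big(\sigma_j((O-Y)\Pi)\big)\le\frac1N\|O-Y\|_q^q.
\]
First let $\mathbf U$ be Haar unitary, and let $z_j$ be the eigenvalues of $\Pi\mathbf U^*Y\Pi$ on $\ran\Pi$. Weyl's inequality gives $\|(\mathbf U-Y)\Pi\|_q^q\ge\sum_j|1-z_j|^q$. The law of $\mathbf U$ is invariant under multiplication by $e^{i\theta}$, and the mean of $|1-e^{i\theta}z|^q$ over $\theta$ is at least $1$ by subharmonicity. Thus $\E\varphi(\mathbf U)\ge1-2\eta$.

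Haar orthogonal and Haar unitary matrices both converge in $*$-moments to a Haar unitary element, and both are asymptotically free from bounded deterministic matrices \cite{CS}. Approximating $f(\sqrt{\cdot})$ by polynomials, we get $\E\varphi(O)-\E\varphi(\mathbf U)\to0$. The convergence is uniform in $Y$, since every sequence has a subsequence along which the joint moments of $Y\Pi$ and $\Pi$ converge.

Finally, $\varphi$ is $C_\eta N^{-1/2}$-Lipschitz for $\|\cdot\|_2$. Its means on the two components of the orthogonal group therefore differ by $O(N^{-1/2})$. On each component, a $1$-Lipschitz function deviates from its mean by $u$ with probability at most $2e^{-cNu^2}$ \cite[Chapter 5]{M}. Hence $\Pro(\varphi(O)\le1-3\eta)\le2e^{-c_\eta N^2}$ for large $N$, as required.

\subsection{The case $N^2\ll n$}

The lower bound follows from \eqref{eq:vol} by comparing volumes. For the upper bound, let $K=N^{1/p}B_p^N$ and $L=N^{1/q}B_q^N$, fix a small $\eta>0$, and put
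\[
\eps=2^{3\eta-n/N^2}(\vol K/\vol L)^{1/N^2}.
\]
Then $\eps\to0$. By \eqref{eq:HPV} with $p$ and $q$ interchanged, $L$ is covered by $2^{\eta N^2}$ translates of $C_\eta K$. Hence $\vol(K+\eps L)\le2^{2\eta N^2}\vol K$ for large $N$.

Let $\mathcal M\subseteq K$ be a maximal $\eta\eps$-separated set for the quasi-norm with unit ball $L$. By volume comparison, a translate of $\eps L$ contains at most $\mu=(C/\eta)^{N^2}$ points of $\mathcal M$. If $z$ is uniform in $K+\eps L$, then $z+\eps L$ contains any given point of $\mathcal M$ with probability $\omega=\vol(\eps L)/\vol(K+\eps L)$. In this situation Lov\'asz's bound for the greedy covering \cite{L} yields a cover of $\mathcal M$ by at most
\[
(1+\log\mu)/\omega\le(1+\log\mu)\,2^{n-\eta N^2}\le2^{n-1}
\]
translates of $\eps L$. Enlarging them by the factor $(1+\eta^{\bar q})^{1/\bar q}$ gives a cover of $K$. Now use \eqref{eq:vol} and let $\eta\to0$. This completes the proof of Theorem \ref{thm:main}.

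\section{Computation of the Constants}\label{s:4}

Let $u,w$ be unit vectors with $\langle u,w\rangle^2=1-e^{-R}$, and let $0\le y\le1$. Then $\rho(uu^T,yww^T)\le R$. On the span of $u$ and $w$, the operator $uu^T-yww^T$ has trace $1-y$ and determinant $-ye^{-R}$, so its singular values are $\lambda_\pm(R,y)$. Taking direct sums, we see that for $X$ with nonzero singular values $\sigma_j$,
\begin{equation}\label{eq:sum}
\Delta_q(X,t)^q\le\sum_j\sigma_j^qd_q(R_j),\qquad\Delta_\infty(X,t)\le\max_j\sigma_je^{-R_j/2},
\end{equation}
whenever $R_j\ge0$ and $\sum_jR_j\le t$. For the second bound we took $y=1$.

The polynomial $\lambda^2-(1-y)\lambda-ye^{-R}$ has the root $\lambda_+$ and is non-positive at $e^{-R/2}$. Hence $\lambda_+\ge e^{-R/2}$, and
\begin{equation}\label{eq:dbounds}
e^{-qR/2}\le\hat d_q(R)\le d_q(R)\le\min\{1,2e^{-qR/2}\}.
\end{equation}
In particular, $\hat d_q$ is non-increasing and $0<C_{p,q}<\infty$. The following lemma shows that for a partial isometry nothing is gained by going beyond direct sums.

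\begin{lemma}\label{lem:decouple}
Let $X$ be a partial isometry of rank $k$. Then $\Delta_q(X,t)^q\ge k\,\hat d_q(t/k)$ for $0<q<\infty$, and $\Delta_\infty(X,t)\ge e^{-t/(2k)}$.
\end{lemma}
\begin{proof}
\textbf{Step 1:} By Lemma \ref{lem:gram}, it suffices to consider $X=UV^T$ and $Y=\hat UZ\hat V^T$ with $k$-frames satisfying $\kappa(\ran U,\ran\hat U)+\kappa(\ran V,\ran\hat V)\le t$. As $t$ is finite, $\ran U\cap\ran\hat U=\{0\}$. In the sum of these two spaces, $\ran\hat U$ is thus a graph over the orthogonal complement of $\ran U$. The same holds for $V$ and $\hat V$. In suitable orthonormal bases,
\[
X-Y=\begin{pmatrix}I&0\\0&0\end{pmatrix}-\begin{pmatrix}F\\I\end{pmatrix}H\begin{pmatrix}G&I\end{pmatrix}
=\begin{pmatrix}I-FHG&-FH\\-HG&-H\end{pmatrix}
\]
with $k\times k$ matrices $F,G,H$. Since $I-F(I+F^TF)^{-1}F^T=(I+FF^T)^{-1}$, the constraint reads
\begin{equation}\label{eq:rate}
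\det(I+FF^T)\det(I+G^TG)\le e^{2t}.
\end{equation}

\smallskip\noindent\textbf{Step 2:} There are complex unitary matrices $W_0,W_1,W_2$ such that $W_0^*FW_1$, $W_1^*HW_2$ and $W_2^*GW_0$ are all upper triangular. This is the periodic Schur decomposition \cite{BGV}. (For invertible factors, take $W_0$ from a Schur decomposition of $FHG$, and then $W_2$ and $W_1$ from QR decompositions of $GW_0$ and $HW_2$. The general case follows by compactness.) Denote the diagonal entries of these three matrices by $f_j,h_j,g_j$, and put
\[
R_j=\tfrac12\log\big((1+|f_j|^2)(1+|g_j|^2)\big).
\]
By Weyl's inequality and \eqref{eq:rate}, $\sum_jR_j\le t$.

All four blocks of $\diag(W_0,W_1)^*(X-Y)\diag(W_0,W_2)$ are upper triangular. After interleaving the coordinates, this matrix is block upper triangular with diagonal blocks
\[
D_j=\begin{pmatrix}1-f_jh_jg_j&-f_jh_j\\-h_jg_j&-h_j\end{pmatrix}.
\]
Multiplying on both sides by block diagonal unitaries, we can make it upper triangular, with the singular values of the $D_j$ on the diagonal. A second application of Weyl's inequality gives
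\begin{equation}\label{eq:blocks}
\|X-Y\|_q^q\ge\sum_j\|D_j\|_q^q,\qquad\|X-Y\|_\infty\ge\max_j\|D_j\|_\infty.
\end{equation}

\smallskip\noindent\textbf{Step 3:} Fix $j$ and drop it from the notation. Put $y=|h|e^R$, and let $\sigma_1\ge\sigma_2$ be the singular values of $D$. Then $\sigma_1\sigma_2=|h|=ye^{-R}$. The Cauchy--Schwarz inequality gives $1+|fg|\le e^R$, and so
\[
(\sigma_1-\sigma_2)^2=\|D\|_2^2-2|h|=1-2\operatorname{Re}(fhg)+|h|^2e^{2R}-2|h|\ge(1-y)^2.
\]
If $y\le1$, then $\sigma_1,\sigma_2$ have the same product as $\lambda_\pm(R,y)$ and at least the same difference. Hence $\sigma_1\ge\lambda_+$ and $\sigma_1^q+\sigma_2^q\ge\lambda_+^q+\lambda_-^q$. If $y>1$, then $\sigma_1\sigma_2>e^{-R}$, so $\sigma_1^q+\sigma_2^q\ge2e^{-qR/2}$. In both cases $\|D\|_q^q\ge d_q(R)$ and $\|D\|_\infty\ge e^{-R/2}$. The lemma now follows from \eqref{eq:blocks}, the bound $\sum_jR_j\le t$ and Jensen's inequality.
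\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
\textbf{Step 1:} Clearly $\Phi=\Phi_{p,q}$ is non-increasing and at most $1$. Lemma \ref{lem:decouple} with $k=1$ and \eqref{eq:dbounds} give $\Phi(t)\ge e^{-t/2}$. So $\Phi$ is positive and continuous at $0$, with $\Phi(0)=1$. For $0<\theta<1$, concavity gives $\det\Omega_{\theta A}\ge(\det\Omega_A)^\theta$. Replacing $A,B$ by $\theta A,\theta B$ in Lemma \ref{lem:gram} and using \eqref{eq:perturb} with $M=1$, we get
\[
\Phi(t)^{\bar q}\le\Phi(\theta t)^{\bar q}\le\Phi(t)^{\bar q}+C(1-\theta)^{\bar q/2}.
\]
Thus $\Phi$ is continuous on $(0,\infty)$.

\smallskip\noindent\textbf{Step 2:} Let $q=\infty$ and denote the maximum in \eqref{eq:Phiinf} by $\eps$. Lemma \ref{lem:decouple} gives $\Phi(t)\ge\eps$. Conversely, let $\|X\|_p\le1$ and put $R_j=2\max\{\log(\sigma_j/\eps),0\}$. If exactly $k\ge1$ singular values exceed $\eps$, their geometric mean is at most $k^{-1/p}$. Hence $\sum_jR_j\le2k\log(k^{-1/p}/\eps)\le t$, and \eqref{eq:sum} yields $\Delta_\infty(X,t)\le\eps$. This proves \eqref{eq:Phiinf}. Substituting $R=t/k$, we find $t^{1/p}\Phi(t)\to\max_{R>0}R^{1/p}e^{-R/2}=C_{p,\infty}$.

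\smallskip\noindent\textbf{Step 3:} Let $q<\infty$. For $R>0$ and $k=\lceil t/R\rceil$, Lemma \ref{lem:decouple} gives $\Phi(t)\ge k^{-\alpha}\hat d_q(R)^{1/q}$. Hence $\liminf_{t\to\infty}t^\alpha\Phi(t)\ge C_{p,q}$.

For the reverse bound, let $\|X\|_p\le1$ and put $r_j=t\sigma_j^p$, so that $\sum_jr_j\le t$. Since $\alpha q=q/p-1$, the definition of $C_{p,q}$ gives
\begin{equation}\label{eq:single}
\sigma_j^q\,\hat d_q(r_j)\le C_{p,q}^q\,\sigma_j^qr_j^{-\alpha q}=C_{p,q}^q\,t^{-\alpha q}\sigma_j^p.
\end{equation}
It remains to pass from $\hat d_q$ to $d_q$. By \eqref{eq:dbounds}, there is $L=L(p,q)$ such that \eqref{eq:single} holds with $d_q$ in place of $\hat d_q$ whenever $r_j>L$. For these indices we take $R_j=r_j$.

For each of the finitely many remaining indices, write $r_j=\theta_jR_j'+(1-\theta_j)R_j''$ with $0\le R_j'\le R_j''$ and $\theta_j\in[0,1]$, in such a way that $\theta_jd_q(R_j')+(1-\theta_j)d_q(R_j'')$ is arbitrarily close to $\hat d_q(r_j)$. Now keep $R_j',R_j''$ fixed and minimize the affine function
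\[
\sum_j\sigma_j^q\big(\theta_jd_q(R_j')+(1-\theta_j)d_q(R_j'')\big)
\]
over all $\theta_j\in[0,1]$ with $\sum_j(\theta_jR_j'+(1-\theta_j)R_j'')\le\sum_jr_j$, where the sums run over the remaining indices. The minimum is attained at a vertex of this polytope, where at most one $\theta_j$ lies in $(0,1)$. Rounding that coordinate to $1$ preserves the constraint and increases the function by at most $\sigma_j^q\le(L/t)^{q/p}$. We have thus chosen $R_j\in\{R_j',R_j''\}$ for all remaining indices. By \eqref{eq:sum} and \eqref{eq:single},
\[
\Phi(t)^q\le C_{p,q}^q\,t^{-\alpha q}+(L/t)^{\alpha q+1},
\]
which completes the proof.
\end{proof}

\end{document}
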